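\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\fg{{\mathfrak g}}
\def\eps{\varepsilon}
\def\Aut{\mathop{\rm Aut}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Homogeneous hyperbolic manifolds]{Homogeneous Kobayashi-hyperbolic manifolds with automorphism group of dimension greater than $n^2-12n+51$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the connected homogeneous Kobayashi-hyperbolic manifolds of dimension $n$ whose holomorphic automorphism group has dimension greater than $n^2-12n+51$. The list is finite for every $n$. The bound is optimal for every $n\ge7$, since a continuum of manifolds appears at $n^2-12n+51$. We also find, for every $n$, all values that the automorphism group dimension takes on homogeneous Kobayashi-hyperbolic manifolds.
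\end{abstract}

\maketitle

\section{Introduction}

A connected complex manifold $M$ of dimension $n$ is \emph{Kobayashi-hyperbolic} if its Kobayashi pseudodistance separates points. The group $\Aut(M)$ is then a real Lie group. Its dimension $d(M)$ is at most $n^2+2n$, with equality only for the unit ball $B^n$ (see \cite{Ko}). The manifolds with $d(M)\ge n^2-1$ were found by Isaev, partly with Krantz (see \cite{I1}).

For \emph{homogeneous} manifolds, those on which $\Aut(M)$ is transitive, lower values have been treated one at a time. Isaev \cite{I2} proved that $d(M)=n^2-2$ occurs only for $B^2\times B^1\times B^1$ and $B^3\times B^2$, and he went on to the values $n^2-3,\dots,n^2-6$ in \cite{I3}, \cite{I4}. Herrington \cite{Her} added $n^2-7$ and $n^2-8$. The question of how long this process can be continued is raised in \cite{I4}. In this paper we continue it to the first value at which the list becomes infinite.

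For homogeneous $M$ put $\kappa(M):=d(M)-2n$. This is the dimension of the isotropy group, and it is additive for products. Let $T_m$, $m\ge3$, be the tube over the Lorentz cone in $\RR^m$, which we call a \emph{Lie ball}. Then $\kappa(B^m)=m^2$ and $\kappa(T_m)=\binom m2+1$.

Our classification uses sixteen further domains, listed in Table \ref{tab}. Twelve of them arise as follows. Let $V$ be a Euclidean space and $V\times\CC^m\to\CC^{m'}$ a real-bilinear product, complex-linear in the second factor, with $|xw|=|x||w|$. For $w_1\in\CC^m$, $w_2\in\CC^{m'}$ define $w_2w_1^*\in V$ by $(w_2w_1^*,x)=\Re\langle w_2,xw_1\rangle$. The domain consists of all $(z_1,z_2,\zeta,w_1,w_2)$, with $z_1,z_2\in\CC$ and $\zeta\in V\otimes\CC$, such that
\begin{equation}\label{rank2}
\Im z_1>|w_1|^2,\qquad(\Im z_1-|w_1|^2)(\Im z_2-|w_2|^2)>|\Im\zeta-w_2w_1^*|^2.
\end{equation}
We call $z_2$ its \emph{top}. The products we need are:
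\begin{itemize}
\item scalar multiplication $\RR\times\CC^m\to\CC^m$ for $Q_m$, and $\CC\times\CC^m\to\CC^m$ for ${\rm I}_{2,m+2}$;
\item quaternion multiplication $\HH\times\HH\to\HH$, with $\CC$ acting on the right, for ${\rm II}_5$;
\item the map $\CC\times\CC^2\to\CC^2$, $x(w,w')=(xw,\bar xw')$, for $R_1$;
\item quaternion multiplication restricted to $\RR^3\times\HH$, with $1\in\RR^3$, for $R_2$;
\item scalar multiplication $\CC^2\times\CC\to\CC^2$ for $R_3$.
\end{itemize}
Roman numerals denote Cartan's symmetric domains in their usual unbounded realizations.

The other four domains are tubes, and each has a top and a second distinguished coordinate, its \emph{source}. The domains ${\rm III}_3$, ${\rm III}_4$, ${\rm I}_{3,3}$ are the tubes over the cones of positive-definite real $3\times3$, real $4\times4$ and Hermitian $3\times3$ matrices. Their source and top are the first and the last diagonal entry. Finally, $R_4$ consists of all $(X,\zeta,\zeta',z)\in{\rm III}_2\times\CC^2\times\CC^2\times\CC$ with
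$$
\Im z>(\Im\zeta)^T(\Im X)^{-1}\Im\zeta+(\Im\zeta')^T(\Im X)^{-1}\Im\zeta'.
$$
Its source is $X_{11}$ and its top is $z$.

\begin{table}[ht]
$$
\begin{array}{l|c|cccc}
Z&\dim Z&\text{none}&\text{top}&\text{source}&\text{both}\\ \hline
Q_m,\ 1\le m\le3&2m+3&m^2+1&m^2\\
{\rm I}_{2,m+2},\ 1\le m\le5&2m+4&(m+2)^2+3&(m+1)^2+1\\
{\rm II}_5&10&25&12\\
R_1&8&5&3\\
R_2&9&7&4\\
R_3&9&8&8\\
R_4&8&5&5&2&2\\
{\rm III}_3&6&9&4&2&1\\
{\rm III}_4&10&16&9&4&2\\
{\rm I}_{3,3}&9&17&8&5&3
\end{array}
$$
\caption{The number $\gamma$, according to which coordinates of $Z$ are marked. The column ``none'' gives $\kappa(Z)$.}\label{tab}
\end{table}

Let $Z$ be a point or one of these domains, let $\cH$ be the upper half-plane, and put $Z_\nu:=Z\times\cH^\nu$. Declare each of the $\nu$ half-plane coordinates to be either a top or a source. Choose an integer $f_{l0}\ge0$ for every top $z_l$ of $Z_\nu$, and an integer $f_{lj}\ge0$ for every top $z_l$ and source $z_j$, $j\ge1$. The corresponding \emph{free extension} of $Z_\nu$ is
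\begin{equation}\label{ext}
E:=\Big\{(p,\xi,\eta):\ p\in Z_\nu,\quad p-i\sum_l\Big(|\eta_l|^2+\sum_{j\ge1}\frac{|\Im\xi_{lj}|^2}{\Im z_j}\Big){\mathbf e}_l\in Z_\nu\Big\},
\end{equation}
where $\xi_{lj}\in\CC^{f_{lj}}$, $\eta_l\in\CC^{f_{l0}}$, and ${\mathbf e}_l$ is the unit vector along $z_l$. This domain is homogeneous.

A top or a source is \emph{marked} if it is an index of a non-zero $f$. We call $E$ \emph{proper} if it does not split off a ball or a Lie ball. Explicitly, every half-plane coordinate must be an index of a non-zero $f_{lj}$ with $j\ge1$, and for no two half-plane coordinates $z_l,z_j$ may $f_{lj}$ be the only non-zero number involving either of them. The simplest proper extensions are
$$
P_{q,m}:=\big\{(z_1,z_2,\xi,\eta)\in\cH^2\times\CC^q\times\CC^m:\ \Im z_2>|\eta|^2+|\Im\xi|^2/\Im z_1\big\},\quad q,m\ge1.
$$
Here $P_{1,1}$ is Pyatetskii-Shapiro's non-symmetric domain in $\CC^4$. We can now state the main result.

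\begin{theorem}\label{main}\hfill
\begin{itemize}
\item[(i)] Let $M$ be a homogeneous Kobayashi-hyperbolic manifold of dimension $n$. Suppose that $n\le6$ or
$$
d(M)>n^2-12n+51.
$$
Then $M$ is biholomorphic to a product of balls, Lie balls and a proper free extension $E$ of $Z_\nu$, where $Z$ is a point or one of the sixteen domains in Table \ref{tab}. The balls, the Lie balls and the data defining $E$ are unique up to order.
\item[(ii)] For every such $E$ one has
\begin{equation}\label{formula}
\kappa(E)=\gamma+\nu'+\sum_lf_{l0}^2+\sum_{l}\sum_{j\ge1}\binom{f_{lj}}2.
\end{equation}
Here $\nu'$ is the number of half-plane coordinates that are sources, and $\gamma$ is given by Table \ref{tab}, with $\gamma=0$ if $Z$ is a point.
\item[(iii)] For every $n\ge7$ there is a continuum of pairwise non-biholomorphic homogeneous Kobayashi-hyperbolic manifolds of dimension $n$ with $d(M)=n^2-12n+51$.
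\end{itemize}
\end{theorem}

Thus for each $(n,d)$ in this range the manifolds form a finite list, which is read off from (\ref{formula}). In particular, the theorem settles $d(M)=n^2-c$ for all $c\le32$ and all $n$, and it shows that $c=33$ is the first step with an infinite answer.

Below the threshold we do not list the individual manifolds, nor do we decide for which values there are only finitely many. We can, however, say exactly which values occur.

\begin{theorem}\label{values}
A homogeneous Kobayashi-hyperbolic manifold of dimension $n$ with $d(M)=d$ exists if and only if $(n,d-2n)$ is a sum of pairs from the following list, repetitions being allowed:
\begin{itemize}
\item[(i)] $(m,m^2)$ with $m\ge1$;
\item[(ii)] $\big(m,\binom m2+1\big)$ with $m\ge3$;
\item[(iii)] $\big(q+m+2,\,m^2+\binom q2+1\big)$ with $q,m\ge1$;
\item[(iv)] $(8,19)$, $(5,2)$, $(7,2)$, $(5,1)$, and $(m,1)$ with $m\ge7$.
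\end{itemize}
\end{theorem}

As in \cite{I2}, we start by realizing $M$ as a Siegel domain. We then work with the associated $N$-algebra of Vinberg and Takeuchi. The use of root multiplicities to locate the reductive part of the automorphism group goes back to Vinberg \cite{V2} for cones. For Siegel domains the group was analyzed in \cite{N1}, \cite{Dor}, \cite{S}, and Section \ref{prelim} derives the parts of this theory that we need. The existence of a continuous family in dimension $7$ is due to Pyatetskii-Shapiro \cite{PS}. The homogeneous domains of dimension at most $7$ are listed by Kaneyuki and Tsuji \cite{KT}; we do not use their lists.

In Section \ref{free} we show that the decomposition in Theorem \ref{main} and formula (\ref{formula}) hold for every $M$, provided that $Z$ is allowed to be an arbitrary ``core''. The main step is the estimate of $\kappa$ for cores in Section \ref{proof}. Theorem \ref{values} is proved in Section \ref{proof2}.

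\section{Preliminaries on $N$-Algebras and Siegel Domains}\label{prelim}

An \emph{$N$-algebra} $\cN$ of rank $r$ consists of Euclidean spaces $V_{lj}$ ($1\le j<l\le r$), Hermitian spaces $V_{l0}=W_l$ ($1\le l\le r$), and associative real-bilinear products $V_{lj}\times V_{jh}\to V_{lh}$ ($0\le h<j<l$). The products are complex-linear in the second factor if $h=0$, and they satisfy:
\begin{itemize}
\item[(N1)] $|xy|=|x||y|$;
\item[(N2)] if $0\le h<j<l<s$, $x\in V_{lh}$, $y\in V_{jh}$ and $x\perp V_{lj}y$, then $V_{sl}x\perp V_{sj}y$.
\end{itemize}
Orthogonality refers to the real inner product $(\cdot,\cdot)$. Put $n_{lj}=n_{jl}:=\dim_\RR V_{lj}$ and $m_l:=\dim_\CC W_l$. By (N1), if $V_{lj}$ and $V_{jh}$ are non-zero then $n_{lh}\ge\max(n_{lj},n_{jh})$.

We call $1,\dots,r$ the \emph{vertices}, and say that $j$ and $l$ are \emph{adjacent} if $n_{lj}\ne0$. A vertex is a \emph{top} if no larger vertex is adjacent to it, and it is \emph{minimal} if no smaller one is. A minimal vertex $j$ with $W_j=0$ is a \emph{source}. An isomorphism is a family of isometries, unitary on the $W_l$, that respects the products, possibly after a renumbering of the vertices. We write $\mu$ for the dimension of the automorphism group of $\cN$.

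For $x\in V_{lh}$, $y\in V_{jh}$ define $xy^*\in V_{lj}$ by $(xy^*,a)=(x,ay)$. Take coordinates $z_l\in\CC$, $z_{lj}\in V_{lj}\otimes\CC$, $w_l\in W_l$. Let $D(\cN)$ be the set of points for which there are $t_l>0$ and $t_{lj}\in V_{lj}$ such that, with $t_{l0}:=w_l$,
\begin{equation}\label{domain}
\Im z_l=t_l^2+\sum_{0\le j<l}|t_{lj}|^2,\qquad\Im z_{lj}=t_jt_{lj}+\sum_{0\le h<j}t_{lh}t_{jh}^*.
\end{equation}
This is a Siegel domain of dimension $r+\sum_{j\ge1} n_{lj}+\sum m_l$. It is the product of the domains given by the connected components of the adjacency graph. Rank one gives the balls. Rank two gives (\ref{rank2}), which for $W_1=W_2=0$ and $V_{21}\ne0$ is a Lie ball.

The following result combines \cite{N2}, \cite{VGPS}, \cite{V1}, \cite{T}; see \cite[Theorems A, B, C]{KT}. We have reversed the order of the indices and rescaled the inner products.

\begin{theorem}\label{bijection}
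The map $\cN\mapsto D(\cN)$ induces a bijection from isomorphism classes of $N$-algebras onto biholomorphism classes of homogeneous Kobayashi-hyperbolic manifolds.
\end{theorem}

Let $\fg$ be the Lie algebra of complete holomorphic vector fields on $D=D(\cN)$. It contains the algebra $\mathfrak a$ of the dilations $z_l\mapsto a_l^2z_l$, $z_{lj}\mapsto a_la_jz_{lj}$, $w_l\mapsto a_lw_l$. Accordingly, we give these coordinates the degrees $2\eps_l$, $\eps_l+\eps_j$, $\eps_l$. A field has \emph{weight} $\lambda$ if it lowers degrees by $\lambda$, and $\fg_\lambda\subset\fg$ is the space of such fields. We use the following facts, for which see \cite{KMO}, \cite{T} and \cite{Ka}, respectively.

\begin{theorem}\label{facts}\hfill
\begin{itemize}
\item[(i)] All fields in $\fg$ are polynomial, and those of weight $0$ are linear.
\item[(ii)] A group of affine maps acts simply transitively on $D$. Its Lie algebra $\mathfrak s$ is the sum of $\mathfrak a$ and the following root spaces: $\RR\,\partial/\partial z_l$ of weight $2\eps_l$, copies of $V_{lj}$ of weights $\eps_l\pm\eps_j$, and copies of $W_l$ of weight $\eps_l$. Up to sign, the bracket of the spaces of weights $\eps_l-\eps_j$ and $\eps_j$ is the product $V_{lj}\times W_j\to W_l$.
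\item[(iii)] The adjoint representation identifies $\fg$ with an algebraic Lie algebra, in which $\mathfrak s$ is a maximal triangular subalgebra.
\end{itemize}
\end{theorem}

Write $\fg=\mathfrak l\ltimes\mathfrak u$, where $\mathfrak u$ is the unipotent radical and $\mathfrak l\supset\mathfrak a$ is reductive. By (iii), $\mathfrak s$ contains $\mathfrak u$, and $\mathfrak s\cap\mathfrak l$ is the solvable part of an Iwasawa decomposition of $\mathfrak l$. Let $\Sigma$ be the corresponding set of positive restricted roots. Then
\begin{equation}\label{decomp}
\fg=\mathfrak s\oplus\mathfrak m\oplus\bigoplus_{\lambda\in\Sigma}\fg_{-\lambda},
\end{equation}
where $\mathfrak m$ consists of the fields of weight $0$ that annihilate every $z_l$. So a root $\lambda$ of $\mathfrak s$ lies in $\Sigma$ exactly when $-\lambda$ is a weight of $\fg$. Put $\sigma:=\sum_{\lambda\in\Sigma}\dim\fg_\lambda$, and regard the $\eps_l$ as orthonormal.

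\begin{lemma}\label{kappa}
The orthogonal reflection in any $\lambda\in\Sigma$ preserves the weights of $\fg$ and their multiplicities. Moreover, $\kappa(D)=\mu+\sigma$.
\end{lemma}

\begin{proof}
The Weyl group of $\mathfrak l$ preserves multiplicities, so we only have to identify the coroot $\lambda^\vee$. If $\eps_h\perp\lambda$, then $2\eps_h\pm\lambda$ are not weights, and so $\eps_h(\lambda^\vee)=0$. This suffices for $\lambda=\eps_l$ and $\lambda=2\eps_l$. Let $\lambda=\eps_l\pm\eps_j$. Neither $2\eps_l+\lambda$ nor $2\eps_l-3\lambda$ is a weight, so $\eps_l(\lambda^\vee)\le1$. Similarly $\pm\eps_j(\lambda^\vee)\le1$. Both are equalities, since $\lambda(\lambda^\vee)=2$. This proves the first claim.

By (\ref{decomp}) it follows that $\kappa(D)=\dim\mathfrak m+\sigma$. Automorphisms of $\cN$ act on $D$, so $\mu\le\dim\mathfrak m$. Conversely, the flow of a field in $\mathfrak m$ is linear, fixes each $z_l$ and preserves each block of coordinates. Fix $0\le h<j<l$ and consider the points whose only non-zero off-diagonal blocks are $(j,h)$, $(l,h)$, $(l,j)$. Put $a=\Im z_{lj}$. If $h\ge1$, take $\Im z_h=1$ and put $y=\Im z_{jh}$, $x=\Im z_{lh}$; if $h=0$, put $y=w_j$, $x=w_l$. On this slice the conditions on $z_j,z_l$ are
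$$
\Im z_j>|y|^2,\qquad\Im z_l>|x|^2+\frac{|a-xy^*|^2}{\Im z_j-|y|^2}.
$$
Hence the flow preserves all norms and the trilinear forms $(a,xy^*)=(ay,x)$. It therefore consists of automorphisms of $\cN$.
\end{proof}

Call vertices $j<l$ \emph{twins} if $\eps_l-\eps_j\in\Sigma$. Since $\pm\Sigma$ is a root system, this relation divides the vertices into \emph{classes} of mutual twins. Call $l$ \emph{Hermitian} if $2\eps_l\in\Sigma$.

\begin{lemma}\label{twins}\hfill
\begin{itemize}
\item[(a)] Twins $j,l$ satisfy $n_{jh}=n_{lh}$ for all $h\ge0$, $h\ne j,l$. A vertex lying between them and adjacent to them is a twin of both.
\item[(b)] If $l$ is Hermitian, so are its twins, and every smaller vertex adjacent to $l$ is a twin of $l$.
\item[(c)] A Hermitian class contributes $\sum_l(1+2m_l)+2\sum_{j<l}n_{lj}$ to $\sigma$, and any other class contributes $\sum_{j<l}n_{lj}$. The sums run over the vertices of the class.
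\item[(d)] The domain $D$ is symmetric if and only if all vertices are Hermitian.
\end{itemize}
\end{lemma}

\begin{proof}
The reflection in $\eps_l-\eps_j$ interchanges $\eps_j$ and $\eps_l$. Applying it to $\eps_j+\eps_h$ (with $\eps_0=0$) and to $\eps_h-\eps_j$ gives (a), and applying it to $-2\eps_l$ gives the first part of (b). If $l$ is Hermitian, changing the sign of $\eps_l$ preserves the weights. This gives the rest of (b), and shows that all roots of $\mathfrak s$ supported in the class of $l$ lie in $\Sigma$. If $\eps_l$ or $\eps_l+\eps_j$ lies in $\Sigma$, the corresponding reflection makes $-2\eps_l$ a weight, so $l$ is Hermitian. This proves (c). Finally, all vertices are Hermitian exactly when $\mathfrak u=0$, that is, when $\fg$ is semisimple.
\end{proof}

\begin{lemma}\label{criteria}\hfill
\begin{itemize}
\item[(a)] Every source is Hermitian.
\item[(b)] If $r=2$, $V_{21}\ne0$ and $m_1=m_2$, then the two vertices are twins.
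\item[(c)] Let $j$ be Hermitian, $0\ne w\in W_j$ and $l>j$. Then $V_{lj}w$ is a complex subspace of $W_l$. In particular, $n_{lj}$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Renumber so that the source is $1$. Let $\xi=(z_{l1})_l$, and let $z'$ denote the $z$-coordinates other than $z_1$ and $\xi$. By (\ref{domain}), $D$ is defined by $\Im z_1>0$ and a condition on $w$ and $\Im z'-Q(\Im\xi)/\Im z_1$, where $Q$ is a real quadratic map. Extend $Q$ to a complex quadratic map. The transformation
$$
(z_1,\xi,z',w)\mapsto(-1/z_1,\ \xi/z_1,\ z'-Q(\xi)/z_1,\ w)
$$
preserves $\Im z'-Q(\Im\xi)/\Im z_1$, as one sees by writing $\xi=a+bz_1$ with $a,b$ real. So it is an automorphism of $D$. It changes the sign of $\eps_1$, and hence $-2\eps_1$ is a weight.

(b) Identify $W_1$ with $W_2$ by means of a unit vector $e_1\in V_{21}$. By (N1), vectors orthogonal to $e_1$ act as skew-Hermitian operators. So the adjoint of $x$ is $\theta x:=2(x,e_1)e_1-x$. It follows that $(z_1,z_2,\zeta,w_1,w_2)\mapsto(z_2,z_1,\theta\zeta,w_2,w_1)$ preserves (\ref{rank2}). This map interchanges $\eps_1$ and $\eps_2$.

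(c) Identify $W_j$ with $\fg_{\eps_j}\subset\mathfrak l$. By \cite[Chapter IX, Theorem 3.1]{Hel}, the vectors $w$, $\partial/\partial z_j$ and their images under a Cartan involution generate a subalgebra $\mathfrak h\cong\mathfrak{su}(2,1)$. The coroot of $2\eps_j$ has eigenvalues $0,\pm1,\pm2$ on $\fg$, and $\pm2$ are simple. Therefore the $\mathfrak h$-module $\fg$ is a sum of $\mathfrak h$, trivial modules and copies of the standard module $\CC^3$.

The element ${\rm diag}(i,-2i,i)\in\mathfrak h$ has weight $0$, so it acts complex-linearly on $W_j$. Its square is $-9$ on the real plane $\mathfrak h\cap W_j$ and $-1$ on a complement. Hence $\mathfrak h\cap W_j=\CC w$.

Now consider the submodule $\fg_{\eps_l-\eps_j}\oplus\fg_{\eps_l}\oplus\fg_{\eps_l+\eps_j}$. Each copy of $\CC^3$ in it meets each summand in a real plane, and $\CC w$ maps the first plane into the second. So the real span of $V_{lj}\cdot\CC w$ has dimension at most $n_{lj}$. By (N1) it equals $V_{lj}w$.
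\end{proof}

\section{Free Extensions}\label{free}

For $0\le j<l$ let $F_{lj}\subset V_{lj}$ be the orthogonal complement of all products. These spaces generate $\cN$ and are invariant under automorphisms that fix the vertices. Hence
\begin{equation}\label{mu}
\mu\le\sum_l(\dim_\CC F_{l0})^2+\sum_l\sum_{j\ge1}\binom{\dim F_{lj}}2.
\end{equation}
Call $F_{lj}$ \emph{free} if $l$ is a top and $j$ is a source or $0$. A \emph{core} is an $N$-algebra, or its domain, with no non-zero free space and no isolated vertex. A point is also a core. The domains in Table \ref{tab} are cores, and their tops and sources are those named in the introduction. The definition (\ref{ext}) makes sense for every core $Z$.

\begin{proposition}\label{structure}
Every homogeneous Kobayashi-hyperbolic manifold is biholomorphic to a product of balls, Lie balls and a proper free extension $E$ of $Z_\nu$, where $Z$ is a core. These data are unique up to isomorphism and order. In $E$:
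\begin{itemize}
\item[(a)] two vertices are twins if and only if they are unmarked and are twins in $Z$;
\item[(b)] a minimal vertex of $Z$ is Hermitian if and only if it is Hermitian in $Z$.
\end{itemize}
Formula {\rm(\ref{formula})} holds with $\gamma$ equal to $\mu(Z)$ plus the contribution to $\sigma(E)$ of the vertices of $Z$. One has $\gamma\le\kappa(Z)$.
\end{proposition}

\begin{proof}
First split off the components of $\cN$ that give balls and Lie balls. A free space is orthogonal to all products and has zero product with everything. So deleting the free spaces leaves an $N$-algebra, and adding spaces of this kind preserves (N1) and (N2).

The deletion creates no new free space. Indeed, if $V_{lj}\ne0$, then $l$ is not a source and $j$ is not a top, so no part of any $V_{sl}$ or $V_{jh}$ is deleted. What remains is therefore a core together with $\nu$ isolated vertices having $W=0$. Let $f_{l0}$ and $f_{lj}$ be the complex and real dimensions of the deleted spaces. Then (\ref{domain}) becomes (\ref{ext}). Uniqueness follows from Theorem \ref{bijection}. The automorphisms of the algebra that fix the vertices split accordingly, so
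$$
\mu(E)=\mu(Z)+\sum f_{l0}^2+\sum\binom{f_{lj}}2.
$$

Next we show that marked vertices have no twins. Let $F_{lj}\ne0$ be free. Suppose that $h\ne j,l$ is a twin of $l$ or of $j$. By Lemma \ref{twins}(a) we have $j<h<l$, and $n_{lj}$ equals $n_{hj}$ or $n_{lh}$. Then $V_{lh}V_{hj}$ fills $V_{lj}$, a contradiction. Suppose that $j$ and $l$ are twins. Then $W_l=0$, and any other vertex adjacent to one of them lies between them and is their twin. This has just been excluded, so $\{j,l\}$ gives a Lie ball factor, contrary to properness.

By Lemmas \ref{twins}(b) and \ref{criteria}(a), each half-plane source therefore contributes $1$ to $\sigma(E)$, and each half-plane top contributes $0$.

Sources are Hermitian in both $Z$ and $E$. So for (a) and (b) it remains to show that $\lambda\in\Sigma(E)$ if and only if $\lambda\in\Sigma(Z)$ in two cases: $\lambda=\eps_l-\eps_j$ with $j,l$ unmarked, and $\lambda=2\eps_j$ with $j$ minimal in $Z$ and $W_j\ne0$. In the second case $j$ is unmarked too, since a minimal vertex of a core is not a top.

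Let $\lambda\in\Sigma(E)$, and take an $\mathfrak{sl}_2$-triple $(X,\lambda^\vee,Y)$ with $X\in\fg_\lambda$. The involution $(p,\xi,\eta)\mapsto(p,-\xi,-\eta)$ fixes $X$ and $\lambda^\vee$, hence also $Y$. So $Y$ restricts to a complete field of weight $-\lambda$ on the fixed set $Z_\nu$. The restriction is non-zero because $[X,Y]=\lambda^\vee$.

Conversely, let $Y\ne0$ be a complete field of weight $-\lambda$ on $Z_\nu$, and let $s$ be a marked vertex. Since $2\eps_s-\lambda$ is not a weight, $Y$ commutes with $\partial/\partial z_s$. If $s$ is a source, $Yz_s$ is thus a polynomial of degree $2\eps_s+\lambda$ not involving $z_s$. There is no such monomial. In the first case the degree has a negative coefficient. In the second case $W_s=0$, and $s$ is not adjacent to $j$.

So the flow of $Y$ preserves the marked source coordinates and commutes with real translations of the marked top coordinates. By analytic continuation it commutes with their translations by positive multiples of $i$. By (\ref{ext}), this flow, acting trivially on $\xi$ and $\eta$, preserves $E$. Thus $\lambda\in\Sigma(E)$.

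A class is Hermitian exactly when its least vertex is minimal and Hermitian. The remaining assertions now follow from Lemmas \ref{kappa} and \ref{twins}(c).
\end{proof}

\begin{lemma}\label{table}
The values of $\gamma$ in Table \ref{tab} are correct.
\end{lemma}

\begin{proof}
By Proposition \ref{structure} and Lemma \ref{twins}(c), it suffices to find $\mu$ and the classes of each $Z$. In the symmetric domains all vertices form one Hermitian class. The known values of $\kappa$ then give $\mu=m^2+1,\,7,\,0,\,0,\,2$ for ${\rm I}_{2,m+2}$, ${\rm II}_5$, ${\rm III}_3$, ${\rm III}_4$, ${\rm I}_{3,3}$.

In $Q_m$, $R_1$, $R_2$ the two vertices are twins and are not Hermitian, by Lemma \ref{criteria}(b),(c). Every rotation of $V$ extends to an automorphism of the algebra. The automorphisms acting trivially on $V$ form the groups ${\rm U}(m)$, ${\rm U}(1)^2$, ${\rm U}(1)$. So $\mu=m^2,3,4$.

For $R_4$ we have $(n_{21},n_{32},n_{31})=(1,2,2)$ and $\mu=1$. Interchanging the indices $1$ and $2$ in $X,\zeta,\zeta'$ preserves $R_4$, so $\{1,2\}$ is contained in a Hermitian class. This class does not contain $3$, because $n_{21}\ne n_{31}$.

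For $R_3$ the automorphism group of the algebra is ${\rm U}(2)\times{\rm U}(1)$, so $\mu=5$. There are no twins, since $m_1\ne m_2$. It remains to show that vertex $1$ is Hermitian. Write ${\rm I}_{2,3}$ as $\{\Im z_2>\rho(b,u)\}$, where $b=(z_1,w_1)$ satisfies $\Im z_1>|w_1|^2$ and $u=(\zeta,w_2)$. Then $R_3=\{\Im z_2>\rho(b,u)+\rho(b,u')\}$.

A field of weight $-2\eps_1$ on ${\rm I}_{2,3}$ commutes with $\partial/\partial z_2$, and for degree reasons its $b$-components depend only on $b$. So its flow has the form $(b,u,z_2)\mapsto(gb,g_bu,z_2+\varphi(b,u))$ and preserves $\Im z_2-\rho$. Then
$$
(b,u,u',z_2)\mapsto(gb,\,g_bu,\,g_bu',\,z_2+\varphi(b,u)+\varphi(b,u'))
$$
is a flow on $R_3$ whose generator has weight $-2\eps_1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Put $\beta(k):=(k-7)^2+2$. For $k=7,\dots,12$ its values are $2,3,6,11,18,27$. The inequality in Theorem \ref{main} says that $\kappa(M)>\beta(n)$.

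\begin{proposition}\label{cores}
Let $Z$ be a core of dimension $k>0$. Then $k\ge5$ and $\kappa(Z)\le k^2/4+3$. Moreover, either $Z$ occurs in Table \ref{tab}, or $k\ge7$ and $\kappa(Z)\le\beta(k)$.
\end{proposition}

We begin with two estimates. Put $u:=\sum_l\dim_\CC F_{l0}$ and $v:=\sum_l\sum_{j\ge1}\dim F_{lj}$.

\begin{lemma}\label{est}
Let $Z$ be a core of dimension $k>0$ and rank $r$ with connected adjacency graph. Then $r\ge2$, $v\ge r-1$, and
\begin{equation}\label{est1}
k\ge r+u+v+\max(u,v/2),\qquad\mu\le\frac{(k-2r+1)^2}4.
\end{equation}
If $Z$ is not symmetric, then also
\begin{equation}\label{est2}
\sigma\le2k-3r+1.
\end{equation}
\end{lemma}

\begin{proof}
A core has no isolated vertex, so $r\ge2$. The non-zero $F_{lj}$ with $j\ge1$ generate all $V_{lj}$ with $j\ge1$. They therefore connect the vertices, and there are at least $r-1$ of them.

Fix $h<s$. By (N2), the subspaces $V_{sl}F_{lh}\subset V_{sh}$ for different $l$ are mutually orthogonal. The same is true of the subspaces $F_{sl}V_{lh}$. Indeed, let $j<l$, $a\in F_{sl}$, $b\in F_{sj}$, $x\in V_{lh}$, $y\in V_{jh}$, and write $x=cy+x'$ with $c\in V_{lj}$ and $x'\perp V_{lj}y$. Then $ax'\perp by$ by (N2), and $(ac)y\perp by$ by (N1) because $ac\perp b$.

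Let $P$ be the total real dimension of the spans of products in the $V_{lj}$ with $j\ge1$, and $P'$ the total complex dimension of those in the $W_l$. Then $k=r+u+v+P+P'$. Let $v_1$ be the part of $v$ coming from the $F_{lj}$ in which $l$ is not a top.

Every non-zero $F_{lh}$ in which $l$ is not a top can be multiplied on the left by a non-zero space. In a core this includes all non-zero $F_{l0}$. So the first orthogonality statement gives $P\ge v_1$ and $P'\ge u$. In each of the remaining non-zero $F_{sl}$ the vertex $l$ is not a source, so $F_{sl}$ can be multiplied on the right. The second statement gives $P+2P'\ge v-v_1$. Hence $P+P'\ge\max(u,v/2)$, which is the first inequality.

Put $x:=k-2r+2$ and $v':=v-r+2\ge1$. By (\ref{mu}) we have $\mu\le u^2+\binom{v'}2$. The first inequality gives $2u+v'\le x$ and $u+3v'/2\le x$, so $x\ge2$. Thus $(u,v')$ lies in the polygon with vertices $(0,1)$, $(\frac{x-1}2,1)$, $(\frac x4,\frac x2)$, $(0,\frac{2x}3)$. At these points the convex function $u^2+\binom{v'}2$ equals
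$$
0,\qquad\frac{(x-1)^2}4,\qquad\frac{(x-1)^2}4-\frac{(x-2)^2}{16},\qquad\frac{(x-1)^2}4-\frac{(x-3)^2}{36}.
$$
This proves (\ref{est1}).

Now let $Z$ be non-symmetric. The number $r'$ of Hermitian vertices is at most $r-1$. Let $\chi$ be the sum of the $n_{lj}$ over pairs of vertices in different classes and of the $m_l$ over non-Hermitian $l$. By Lemma \ref{twins}(c),
\begin{equation}\label{est3}
\sigma\le r'+2(k-r-\chi).
\end{equation}
If there are several classes, Lemma \ref{twins}(a) shows that the edges between different classes connect all vertices. If there is only one class, vertex $1$ is not a source, so every $m_l$ is positive. In both cases $\chi\ge r-1$, and (\ref{est2}) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cores}]
In Cases (1)--(4) the adjacency graph is connected, and in Cases (2)--(4) the domain $Z$ is not symmetric.

\medskip
{\bf Case (1).} Suppose that $Z$ is symmetric. It is irreducible, and it is neither a ball nor a Lie ball. By Cartan's classification, $(k,\kappa)$ is one of
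\begin{itemize}
\item $(pq,\,p^2+q^2-1)$, for ${\rm I}_{p,q}$ with $2\le p\le q$, $q\ge3$;
\item $(p(p-1)/2,\,p^2)$, for ${\rm II}_p$ with $p\ge5$;
\item $(p(p+1)/2,\,p^2)$, for ${\rm III}_p$ with $p\ge3$;
\item $(16,46)$ and $(27,79)$.
\end{itemize}
In each case $k\ge6$ and $\kappa\le k^2/4+3$. For $k\ge15$ this bound is less than $\beta(k)$. The only domain with $k\le14$ that is missing from the table is ${\rm I}_{3,4}$, for which $\kappa=24<\beta(12)$.

\medskip
{\bf Case (2).} Suppose that $r=2$. Put $q=n_{21}$, $m=m_1$, $m'=m_2$. As $Z$ is a core, $m\ge1$ and $W_2$ is spanned by products. So
$$
k=2+q+m+m'\ge5,\qquad\max(m,q/2)\le m'\le qm,\qquad\mu\le m^2+\tbinom q2.
$$
If $m'=m$, the vertices are non-Hermitian twins and $\sigma=q$. If $m'>m$, then $q\ge2$ and $\sigma$ is $0$ or $2m+1$. In all cases $\sigma\le k-4$, so (\ref{est1}) gives
\begin{equation}\label{large}
\kappa\le\frac{k^2-2k-7}4.
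\end{equation}
This is less than $k^2/4+3$, and for $k\ge13$ it is less than $\beta(k)$. Assume now that $k\le12$.

\smallskip
{\bf Case (2a).} Let $m'=m$. Choose an orthonormal basis $e_1,\dots,e_q$ of $V_{21}$ and identify $W_1$ with $W_2$ by $e_1$. Then $e_2,\dots,e_q$ act as anticommuting skew-Hermitian operators with square $-1$.

If $q=1$, then $Z=Q_m$ with $m\le4$. For $m=4$ we have $\kappa\le17<\beta(11)$.

If $q=2$, let $a,b$ be the multiplicities of the eigenvalues $\pm i$ of $e_2$. Both are positive, since $Z\ne{\rm I}_{2,m+2}$. An automorphism acting trivially on $V_{21}$ commutes with $e_2$, so $\kappa\le a^2+b^2+3$. For $m=2$ we get $R_1$. For $m=3$ we have $\kappa\le8<\beta(10)$, and for $m=4$ we have $\kappa\le13<\beta(12)$.

If $q\ge3$, then $m$ is even, so $m=2$ and $q\le4$. The operators are then multiplications by orthonormal imaginary quaternions. We obtain $R_2$ or the symmetric domain ${\rm II}_5$.

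\smallskip
{\bf Case (2b).} Let $m'>m$. If $(q,m,m')=(4,1,2)$, the map $x\mapsto xw$ identifies $V_{21}$ with $W_2$, and $Z=R_3$. We exclude this triple.

Suppose first that $\sigma=0$. For $k=11,12$ the bound $\mu\le(k-3)^2/4$ suffices. For $k\le10$ the possibilities are:
$$
\begin{array}{c|ccccccc}
(q,m,m')&(2,1,2)&(3,1,2)&(2,2,3)&(3,1,3)&(2,2,4)&(3,2,3)&(4,1,3)\\ \hline
k&7&8&9&9&10&10&10\\
m^2+\binom q2&2&4&5&4&5&7&7
\end{array}
$$
The last row is at most $\beta(k)$ except for $(3,1,2)$. In that case consider the skew form $\Im\langle xw,x'w\rangle$ on $V_{21}$, which does not depend on the unit vector $w\in W_1$. It is non-zero, since otherwise $V_{21}\otimes\CC$ would embed in $\CC^2$. Its stabilizer in ${\rm O}(3)$ is one-dimensional, so $\mu\le2$.

Suppose next that $\sigma=2m+1$, so that Lemma \ref{criteria}(c) applies and $q$ is even. If $q=2$, then $e_2w=\pm ie_1w$ for all $w$, with a constant sign by continuity. This forces $m'=m$. Hence $q\ge4$. If $m=1$, then $m'=q/2$, so $q=6$, $k=12$ and $\kappa\le19$. If $m\ge2$, then $q=4$, $m=2$, $k\ge11$ and $\kappa\le15$. In both cases $\kappa<\beta(k)$.

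\medskip
{\bf Case (3).} Suppose that $r=3$. Then (\ref{est1}) and (\ref{est2}) give $k\ge6$ and again (\ref{large}), so we may assume that $k\le12$. For $k=10,11,12$ we have $\mu\le6,9,12$. For these $k$ it is therefore enough to show that $\sigma\le5,9,15$, respectively. In particular, $\sigma\le k-5$ suffices.

\smallskip
{\bf Case (3a).} Suppose that two of the vertices are not adjacent. Then there are no twins, and the third vertex is below both or above both. No $V_{lj}$ with $j\ge1$ contains products, so $m_j\ge1$ for every minimal $j$. Such a vertex contributes $0$ or $2m_j+1$ to $\sigma$, the latter only if all $n_{lj}$ are even. In the two situations we have, respectively,
$$
k\ge3+n_{21}+n_{31}+3m_1,\qquad k\ge3+n_{31}+n_{32}+2m_1+2m_2,
$$
where the second inequality uses $V_{31}W_1\perp V_{32}W_2$. In both, $k\ge8$ and $\sigma\le k-5$. If $k\le9$, these inequalities and (\ref{mu}) give $\sigma=0$ and $\mu\le2$.

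\smallskip
{\bf Case (3b).} Suppose that all vertices are adjacent and $10\le k\le12$. Put $a=n_{21}$, $b=n_{32}$, $c=n_{31}$. Then $c\ge\max(a,b)$, $m_1\le m_2\le m_3$, and $k=3+a+b+c+m_1+m_2+m_3$. By Lemma \ref{twins}(a) there are four possibilities.
\begin{itemize}
\item There are no twins. Then $\sigma\le2m_1+1\le k-5$.
\item There is one class. It is not Hermitian, so $\sigma=3a\le k-6$.
\item The classes are $\{1\},\{2,3\}$. Then $c=a$ and $\sigma\le b+2m_1+1$. So $k-\sigma\ge2+2a+m_2$. This is at least $5$, because $a=1$ and $m_2=0$ would give $k=6$.
\item The classes are $\{1,2\},\{3\}$. Then $c=b\ge a$. If vertex $1$ is not Hermitian, then $\sigma=a\le k-5$. Otherwise $\sigma=2+2a+4m_1$. If $m_1>0$, then $a$ and $b$ are even, which forces $k=12$ and $\sigma=10$. If $m_1=0$, then $m_2=m_3=0$ and $k=3+a+2b$. For $k=10,11,12$ this gives $a\le1,2,3$ and $\sigma\le4,6,8$.
\end{itemize}

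\smallskip
{\bf Case (3c).} Suppose that all vertices are adjacent and $k\le9$. We keep the notation of Case (3b).

Let some $W_l$ be non-zero. Since $F_{30}=0$, we have $m_2,m_3\ge1$, and so $a=b=1$. If $m_1>0$, all six dimensions equal $1$. Then $k=9$, $\mu\le1$ and no vertex is Hermitian, so $\kappa\le4$. If $m_1=0$, then $F_{31}=0$, whence $c=1$ and $m_2=m_3=1$. Then $k=8$, $\mu\le1$, and $1,2$ are not twins, so $\sigma\le2$ and $\kappa\le3$.

Let all $W_l$ vanish. Then $F_{31}=0$, so $c\le ab$. Thus $(a,b,c)$ is $(1,1,1)$, $(2,2,2)$, $(1,2,2)$ or $(2,1,2)$. In each case (N1) determines the product up to isomorphism. The first three give ${\rm III}_3$, ${\rm I}_{3,3}$ and $R_4$. In the last, $k=8$, $\mu\le1$, and $1,2$ are not twins, so $\kappa\le3$.

\medskip
{\bf Case (4).} Suppose that $r\ge4$. By Lemma \ref{est}, $k\ge9$ and
$$
\kappa\le\frac{(k-7)^2}4+2k-11.
$$
This is less than $k^2/4+3$, and for $k\ge10$ its integer part is at most $\beta(k)$.

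If $k=9$, then (\ref{est1}) forces $r=4$, $u=0$, $v=3$. So all $W_l$ vanish, the non-zero $F_{lj}$ are three lines, and $\mu=0$. By (\ref{est3}), $\sigma\le7$. Equality would require three Hermitian vertices, with the $n_{lj}$ inside their classes adding up to $2$. This is impossible. A class of two vertices has $V_{lj}=F_{lj}$ by Lemma \ref{twins}(a) and so gives $1$, while a class of three gives at least $3$. Hence $\kappa\le6=\beta(9)$.

\medskip
{\bf Case (5).} Suppose that $Z=Z'\times Z''$ is a product of two cores of positive dimension. By induction both dimensions are at least $5$, and
$$
\kappa(Z)\le\frac{(k-5)^2+25}4+6.
$$
This is at most $k^2/4+3$, and for $k\ge12$ it is less than $\beta(k)$. If $k=10$ or $11$, one factor is $Q_1$, the only core of dimension $5$. Then $\kappa\le4$ or $\kappa\le14$, respectively.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Decompose $M$ as in Proposition \ref{structure}, and put $k=\dim Z$. The number $\kappa(M)$ is the sum of $\gamma\le\kappa(Z)$, the other terms of (\ref{formula}), and the values of $\kappa$ on the balls and Lie balls. Each summand other than $\gamma$ is at most the square of the number of coordinates it accounts for. Therefore
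$$
\kappa(M)\le\kappa(Z)+(n-k)^2.
$$
If $Z$ is neither a point nor a domain from the table, Proposition \ref{cores} gives $n\ge k\ge7$ and
$$
\kappa(M)\le(k-7)^2+2+(n-k)^2\le(n-7)^2+2.
$$
This proves (i). Part (ii) follows from Proposition \ref{structure} and Lemma \ref{table}.

For (iii), let $0\le\tau<1$ and let $D_\tau\subset\CC^7$ be the domain (\ref{rank2}) given by the product
$$
\RR^2\times\CC\to\CC^2,\qquad(x_1,x_2)w=\big((x_1+i\tau x_2)w,\ \sqrt{1-\tau^2}\,x_2w\big).
$$
It is a core, and $\langle xw,x'w'\rangle=\big((x,x')+i\tau\det(x,x')\big)\bar ww'$. So $\tau$ is an invariant of the algebra. Also, ${\rm SO}(2)\times{\rm U}(1)$ acts by automorphisms, and so $\mu=2$ by (\ref{mu}).

There are no twins, since $m_1\ne m_2$. For $w\ne0$ the real plane $\RR^2w$ spans $\CC^2$, so it is not complex. By Lemmas \ref{criteria}(c) and \ref{twins}(b), no vertex is Hermitian. Thus $\kappa(D_\tau)=2$. The manifolds $D_\tau\times B^{n-7}$ have $\kappa=(n-7)^2+2$, and they are pairwise inequivalent by Proposition \ref{structure}. This completes the proof.\qed

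\section{Proof of Theorem \ref{values}}\label{proof2}

Let $\mathcal G$ be the set of sums of pairs from the list. We first show that every listed pair equals $(\dim M,\kappa(M))$ for some $M$; products then realize all of $\mathcal G$.

The pairs (i)--(iii) come from $B^m$, $T_m$ and $P_{q,m}$. The pairs $(8,19)$, $(5,2)$, $(7,2)$ come from ${\rm I}_{2,4}$, $Q_1$, $D_\tau$. The pairs $(m,1)$ are obtained as follows.
\begin{itemize}
\item For odd $m\ge5$, take the free extension of a product of half-planes with one source and $(m-1)/2$ tops, each joined to the source with $f=1$.
\item For $m=8$, take $r=3$, $V_{21}=V_{31}=\RR$, $V_{32}=0$ and $W_1=W_2=W_3=\CC$, with scalar multiplication. Here $\mu=1$ and $\sigma=0$.
\item For even $m\ge10$, start with the nine-dimensional core in which $r=4$, $V_{43}=0$, all $W_l=0$ and all other $V_{lj}=\RR$. Extend it with $f_{31}=1$ and with $(m-10)/2$ half-plane tops, each joined to the source $1$ with $f=1$. Then $\mu=0$ and there are no twins, so $\sigma=1$.
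\end{itemize}

For the converse, put $J(k):=\binom{k-4}2+13$ for $k\ge5$. Then
\begin{equation}\label{J}
J(k+y)-J(k)=\frac{y(2k+y-9)}2.
\end{equation}

\begin{lemma}\label{interval}
The set $\mathcal G$ contains $(6,x)$ for $2\le x\le14$, and $(k,x)$ for $k\ge7$, $1\le x\le J(k)$.
\end{lemma}

\begin{proof}
The pairs $(6,2)$ and $(6,3)$ are $(5,1)+(1,1)$ and $(5,2)+(1,1)$. The values $x=4,\dots,14$ come from
\begin{gather*}
P_{1,1}\times(B^1)^2,\quad P_{3,1},\quad(B^1)^6,\quad T_3\times(B^1)^3,\quad B^2\times(B^1)^4,\quad T_4\times(B^1)^2,\\
(B^2)^2\times(B^1)^2,\quad T_4\times B^2,\quad(B^2)^3,\quad B^3\times T_3,\quad B^3\times B^2\times B^1.
\end{gather*}
For $k=7$ we have $J(7)=16$. The values $1$ and $2$ are listed, $3,\dots,15$ arise by adding $(1,1)$, and $16$ comes from $B^3\times T_4$. Now let $k\ge8$ and $2\le x\le J(k)$, and argue by induction on $k$.

Suppose that $x\le(k-6)^2$. Choose $m$ with $m^2<x\le(m+1)^2$, so that $j:=k-m\ge7$. It suffices to show that $x-m^2\le J(j)$. This is clear if $2m+1\le J(j)$. Otherwise $2m\ge J(j)>4j-18$, and (\ref{J}) gives $x\le J(k)\le J(j)+m^2$.

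Suppose that $y:=x-(k-6)^2\ge1$. We have $y\le J(k)-(k-6)^2=(k-2)(13-k)/2$. So $k\le12$, and $y\le14$ unless $(k,x)=(8,19)$, which is listed. If $2\le y\le14$, add $(6,y)$ to $(k-6,(k-6)^2)$. If $y=1$, add $(7,2k-12)$ to $(k-7,(k-7)^2)$.
\end{proof}

By Proposition \ref{structure}, it remains to show that $(\dim E,\kappa(E))\in\mathcal G$ for a proper free extension $E$ with connected adjacency graph. Put
$$
k':=\dim E-\sum_lf_{l0},\qquad\kappa':=\kappa(E)-\sum_lf_{l0}^2.
$$
It is enough to prove that $(k',\kappa')\in\mathcal G$. Note that $\kappa'\ge1$. Indeed, either $E$ has a source, which is Hermitian, or some $W_l$ of $Z$ is non-zero. In the latter case, multiplying all $W_l$ by a unimodular scalar shows that $\mu(Z)\ge1$.

\medskip
{\bf Case (1).} Suppose that $Z$ is a point. If $\nu=2$, then $E=P_{q,m}$, whose pair is listed. Let $\nu\ge3$. At least $\nu-1$ of the $f_{lj}$ with $j\ge1$ are positive, and their sum is $k'-\nu$. Hence $k'\ge2\nu-1\ge5$ and
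$$
\kappa'\le\nu-1+\binom{k'-2\nu+2}2\le2+\binom{k'-4}2<J(k').
$$
For $k'\ge7$ we apply Lemma \ref{interval}. For $k'=5$ we have $\kappa'\in\{1,2\}$. For $k'=6$ we have $\nu=3$ and the non-zero $f_{lj}$ are $2$ and $1$, so $\kappa'\in\{2,3\}$. All these pairs lie in $\mathcal G$.

\medskip
{\bf Case (2).} Suppose that $k:=\dim Z\ge5$, and put $y:=k'-k$. By connectedness, the $f_{lj}$ with $j\ge1$ add up to at least $\nu$, so $y\ge2\nu$. Therefore
$$
\kappa'\le\kappa(Z)+\nu+\binom{y-\nu}2\le\kappa(Z)+\binom y2.
$$
Since $J(k)-(k^2/4+3)=(k-8)(k-10)/4\ge-1/4$, Proposition \ref{cores} gives $\kappa(Z)\le J(k)$. By (\ref{J}) we obtain $\kappa'\le J(k')$, and Lemma \ref{interval} applies if $k'\ge7$.

If $k'\le6$, then $y=0$, because $Q_1$ has no source. By Table \ref{tab}, $(k',\kappa')$ is then one of $(5,1)$, $(5,2)$, $(6,4)$, $(6,5)$, $(6,9)$, $(6,12)$. These pairs also lie in $\mathcal G$, and the theorem follows.\qed

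\end{document}
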